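\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title{A short computation of the Blanchfield pairing of colored links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Friedl and Toffoli expressed the Blanchfield pairing of a colored link with torsion Alexander module in terms of generalized Seifert matrices, by computing the twisted intersection form of a $4$-manifold. We give a short proof of their theorem which takes place in the link complement. The argument needs the C-complex only to be connected, and it also applies when the Alexander module is not torsion.
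\end{abstract}

\maketitle

\section{Introduction}

The Alexander module of a knot carries a linking form, introduced by Blanchfield~\cite{Bl}. If $A$ is a Seifert matrix, then the module is presented by $tA-A^T$ and the form is given by
\begin{equation}\label{eq:knot}
(a,b)\,\mapsto\, a^T(t-1)(A-tA^T)^{-1}\ol{b},
\end{equation}
see \cite{Ke,Le,FP}. Conway, Friedl and Toffoli~\cite{CFT} found the multivariable version of this formula, and the purpose of this note is to prove it in an elementary way.

Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{$\mu$-colored link}, that is, an oriented link in $S^3$ divided into $\mu$ non-empty sublinks, and let $X_L$ be its exterior. Put $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, let $\Lambda_S$ be the ring obtained from $\Lambda$ by inverting all the $1-t_i$, and let $Q$ be the field of fractions. The Blanchfield pairing $\Bl(L)$ is defined on the torsion submodule of $H_1(X_L;\Lambda_S)$ and has values in $Q/\Lambda_S$.

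A \emph{C-complex} for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the $L_i$, without closed components, in which two surfaces meet only in clasps and no three have a common point \cite{Coo,Ci}. It is \emph{totally connected} if the $S_i$ are connected and any two of them meet. Given a basis of $H_1(S)\cong\Z^n$, each $\eps\in\{\pm1\}^\mu$ determines a generalized Seifert matrix $A^\eps$ (see Subsection~\ref{sub:C}), and one sets
\[
H\,=\,H(t)\,=\,\sum_\eps c_\eps A^\eps,\qquad\text{where}\quad c_\eps=\prod_{i=1}^\mu(1-t_i^{\eps_i}).
\]

\begin{theorem}[{\cite[Theorem 1.2]{CFT}}]\label{thm:main}
Suppose that $H$ comes from a totally connected C-complex for $L$ and that $H_1(X_L;\Lambda_S)$ is torsion. Then $H$ is invertible over $Q$, and $\Bl(L)$ is isometric to
\begin{align*}
\Lambda_S^n/H^T\Lambda_S^n\times\Lambda_S^n/H^T\Lambda_S^n&\,\to\, Q/\Lambda_S\\
(a,b)&\,\mapsto\, -a^TH^{-1}\ol{b}.
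\end{align*}
\end{theorem}

We deduce this from the following statement, which has fewer hypotheses. For connected C-complexes, it recovers Conway's extension of Theorem~\ref{thm:main} to arbitrary links \cite[Theorem~1.1]{Con}.

\begin{theorem}\label{thm:general}
Suppose that $H$ comes from a connected C-complex for $L$. There is an epimorphism $\Phi\colon\Lambda_S^n\to H_1(X_L;\Lambda_S)$ with the following properties.
\begin{enumerate}
\item The kernel of $\Phi$ is $H^T\Lambda_S^n$.
\item If $\Phi(b)$ is torsion, then there is a $v\in Q^n$ such that $Hv=\ol b$ and such that
\[
\Bl(L)(\Phi(a),\Phi(b))\,=\,-a^Tv
\]
whenever $\Phi(a)$ is torsion.
\end{enumerate}
\end{theorem}

The proof in \cite{CFT} pushes $S$ into the $4$-ball and studies its exterior $W$. It computes $\pi_1(W)$, finds a basis of $H_2(W;\Lambda_S)$ by means of three Mayer--Vietoris sequences, calculates the intersection form, and passes to $\partial W$ using a spectral sequence and a lemma on nine chain complexes. The proof in \cite{Con} builds on this computation. The recent results of Cimasoni, Conway and Simian~\cite{CCS} over the unlocalized ring also go through $4$-manifolds.

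The proof given here consists of three lemmas. First, curves in $S^3\sm S$ generate the Alexander module. Second, the push-offs of a cycle on $S$, weighted by the $c_\eps$, bound a chain near $S$: after they are pinched together at finitely many points, their arcs cancel in pairs. Third, the cochain which defines $\Bl(L)(\,\cdot\,,\Phi(b))$ becomes a homomorphism on $H_1(S^3\sm S)$ once ordinary linking numbers are subtracted from it, and the values of this homomorphism solve $Hv=\ol b$. This one equation gives the completeness of the relations, the invertibility of $H$ and the formula for the pairing. Beyond elementary homology theory, we use only Alexander duality and the fact that the Poincar\'e dual of a curve counts intersections with it. The intersection form of $W$ \cite[Theorem~1.3]{CFT} is neither used nor reproved.

Several ingredients have precedents. Cutting the abelian cover along a C-complex is due to Cooper~\cite{Coo} and to Cimasoni and Florens, who obtained in this way the presentation of the module for totally connected C-complexes \cite[Corollary~3.6]{CF}. The weighted sum of push-offs appears there up to a unit, and the matching of sign sequences that differ in one entry is used in \cite[Section~4.1]{CFT} to build closed surfaces. For knots, computing the pairing on curves in the complement of a Seifert surface is the method of \cite{Ke,Le,FP}, and the difference between equivariant and ordinary linking numbers was studied by Przytycki and Yasuhara~\cite{PY}. What this note adds is the pinching argument and the use of the third lemma in place of any computation of second homology.

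Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:complement} contains the first two lemmas. Section~\ref{sec:proof} contains the third, the proofs of the theorems and a comparison with~\eqref{eq:knot}.

\subsection*{Notation and conventions}
A bar denotes the involution $t_i\mapsto t_i^{-1}$, and vectors are columns. Chains are singular, with integer coefficients unless others are shown. Intersection numbers have the usual sign, so that $E\cdot\beta=\lk(\partial E,\beta)$ for a $2$-chain $E$ in $S^3$ and a knot $\beta$ disjoint from $\partial E$. We write $u=\prod_i(1-t_i)$. This is a unit of $\Lambda_S$, and
\begin{equation}\label{eq:sum}
\sum_\eps c_\eps\,=\,\prod_{i=1}^\mu\big((1-t_i)+(1-t_i^{-1})\big)\,=\,u\ol u.
\end{equation}

\section{Topological preliminaries}\label{sec:prelim}

From now on, $S$ is a connected C-complex for $L$. We write $X=S^3\sm L$ and $Y=S^3\sm S$. Since $X$ deformation retracts onto $X_L$, we may use it in place of $X_L$.

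\subsection{C-complexes and push-offs}\label{sub:C}

A clasp between $S_i$ and $S_j$ has a neighborhood $[-3,3]^3$, which we call a \emph{box}, in which
\[
S_i=\{x=0,\ z\le1\},\qquad S_j=\{y=0,\ z\ge-1\},
\]
and the positive normals are $\partial_x$ and $\partial_y$ respectively. These coordinates need not preserve orientation. The clasp is the segment $|z|\le 1$ of the $z$-axis, and $L$ meets the box only at the heights $z=\pm1$. We take the boxes to be disjoint and to contain no other part of $S$.

Choose a spine in the interior of each component of each $S_i$, away from the boxes. Add the $z$-axes of the boxes, and join their ends to the spines by disjoint arcs in $S\sm L$ running outside the boxes. This gives a finite graph $\Gamma$ whose inclusion in $S$ is a homotopy equivalence. We give $\Gamma$ exactly one vertex in each box, at the origin. Then \emph{every vertex lies in $X$, and every edge lies in the interior of one of the $S_i$.}

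Fix a metric on $S^3$ which is Euclidean on the boxes, a small number $d>0$, and a continuous function $\chi\colon\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $q\in\Gamma$ and $s\in[-1,1]^\mu$, we define a point $q^s$ depending continuously on $(q,s)$. If $q\in S_i$ is outside the boxes, move it the signed distance $ds_i$ along the normal to $S_i$. In a box, put
\[
(0,0,z)^s\,=\,\big(d\,s_i\chi(z),\ d\,s_j\chi(-z),\ z\big).
\]
For $d$ small enough, the following holds.
\begin{itemize}
\item[$(*)$] Let $q$ lie on an edge contained in the interior of $S_i$, and fix non-zero values of $s_j$ for all $j\neq i$. As $s_i$ runs from $-1$ to $1$, the point $q^s$ misses $L$ and all the $S_j$ with $j\ne i$. It meets $S_i$ only when $s_i=0$, and crosses it positively.
\end{itemize}
Outside the boxes this follows from compactness. In a box we may assume by symmetry that $z\le0$. Then the first coordinate of $q^s$ is $ds_i$, and the second is non-zero if $z\ge-1$, which gives~$(*)$.

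In particular, $q^s\in Y$ if no entry of $s$ vanishes. So for $\eps\in\{\pm1\}^\mu$, the map $q\mapsto q^\eps$ sends a cycle $\alpha$ of $\Gamma$ to a cycle $\alpha^\eps$ of $Y$. This is the usual push-off of $\alpha$ to the $\eps_i$-side of each $S_i$, as in \cite[Section~2.1]{CF} and \cite[Section~2.1]{CFT}. Represent the given basis of $H_1(S)$ by cycles $\alpha_1,\dots,\alpha_n$ of $\Gamma$. The \emph{generalized Seifert matrices} are defined by
\[
A^\eps_{kl}\,=\,\lk(\alpha_k^\eps,\alpha_l).
\]
Sliding both cycles in the direction $-\eps$ shows that $A^{-\eps}=(A^\eps)^T$, and therefore $\ol H=H^T$.

\subsection{Twisted homology and the Blanchfield pairing}\label{sub:Bl}

Let $p\colon\wt X\to X$ be the $\Z^\mu$-cover in which the lift of a loop $\gamma$ starting at $\wt x$ ends at $\prod_it_i^{\lk(\gamma,L_i)}\wt x$. The homology of $X$ with coefficients in $\Lambda_S$ is that of $\Lambda_S\otimes_\Lambda C_*(\wt X)$, so it equals $\Lambda_S\otimes_\Lambda H_*(\wt X)$; the same goes for pairs. A cochain with values in a $\Lambda_S$-module $M$ is a linear map $g\colon\Lambda_S\otimes_\Lambda C_k(\wt X)\to M$, and its coboundary is $g\circ\partial$. (In \cite{CFT}, cochains take this form after applying the conjugation map called $\kappa$ there.)

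Passing to $H_1(X_L,\partial X_L;\Lambda_S)$ and applying Poincar\'e duality gives a conjugate-linear map
\[
\PD\colon H_1(X;\Lambda_S)\to H^2(X;\Lambda_S).
\]
We need only its standard description on curves. If an oriented knot $\beta\subset X$ has a closed lift $\wt\beta$, then $\PD[\wt\beta]$ is represented by a cocycle $f_{\wt\beta}$ such that
\begin{equation}\label{eq:Thom}
f_{\wt\beta}(D)\,=\,\sum_{m\in\Z^\mu}\big(D\cdot t^m\wt\beta\big)\,t^m
\end{equation}
for every $2$-chain $D$ in $\wt X$ whose boundary misses $p^{-1}(\beta)$. Indeed, the dual of $\beta$ is the extension by zero of the Thom class of a tubular neighborhood \cite[Section~VI.11]{Br}, and the cover is trivial over this neighborhood.

Let $\xi,\eta\in H_1(X;\Lambda_S)$ be torsion, and let $f$ be a cocycle representing $\PD(\eta)$. A non-zero multiple of $f$ is a coboundary, so $f=g\circ\partial$ for some $Q$-valued $1$-cochain $g$. Modulo $\Lambda_S$, the cochain $g$ is a cocycle, and the Bockstein homomorphism sends its class to $\PD(\eta)$. The \emph{Blanchfield pairing} is the value of this cocycle on $\xi$:
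\begin{equation}\label{eq:Bl}
\Bl(L)(\xi,\eta)\,=\,g(\xi)\,\in\,Q/\Lambda_S.
\end{equation}
This is the definition of \cite[Section~2.4]{CFT} and \cite[Section~2.2]{Con} (duality, inverse Bockstein, evaluation), written out on cochains.

\section{The complement of a C-complex}\label{sec:complement}

As $S$ has the homotopy type of a graph, Alexander duality shows that $Y$ is connected and that $H_1(Y)$ has a basis of disjoint oriented knots $\beta_1,\dots,\beta_n$ with $\lk(\alpha_k,\beta_l)=\delta_{kl}$. Let $B$ be their union. We decrease $d$ so that no point $q^s$ lies on $B$. Then
\begin{equation}\label{eq:dual}
\lk(\alpha_k^\eps,\beta_l)=\delta_{kl}\qquad\text{and}\qquad[\alpha_k^\eps]=\sum_lA^\eps_{kl}[\beta_l]\ \text{ in }H_1(Y).
\end{equation}

The linking number of a loop with $L_i$ is its intersection number with $S_i$. Hence the cover is trivial over $Y$. We fix a component $\wt Y$ of $p^{-1}(Y)$, and for a chain $\zeta$ in $Y$ we write $\wt\zeta$ for its lift to $\wt Y$. For the same reason, if a path starts in $\wt Y$ and its projection meets $S$ just once, in a positive crossing of $S_i$ away from the clasps, then it ends in $t_i\wt Y$. Define
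\[
\Phi\colon\Lambda_S^n\to H_1(X;\Lambda_S),\qquad\Phi(a)\,=\,u^{-1}\sum_la_l[\wt\beta_l].
\]

\subsection{Generators of the Alexander module}

\begin{lemma}\label{lem:onto}
The map $\Phi$ is surjective.
\end{lemma}

\begin{proof}
The $\wt\beta_l$ generate $H_1(Y;\Lambda_S)$. By the exact sequence of the pair, it is enough to show that $\partial\colon H_1(X,Y;\Lambda_S)\to H_0(Y;\Lambda_S)=\Lambda_S$ is injective.

For a point $q\in S_i$ lying neither on $L$ nor on a clasp, take a short arc crossing $S_i$ positively at $q$, and let $m_q\in H_1(X,Y;\Lambda_S)$ be the class of its lift starting in $\wt Y$. By general position, these classes generate $H_1(X,Y;\Lambda_S)$. We claim that $m_q/(t_i-1)$ is independent of $i$ and $q$.

The clasps on $S_i$ are disjoint arcs, each with exactly one end on $\partial S_i$, so they do not disconnect any component of $S_i$. Sliding the arc therefore shows that $m_q$ depends only on the component of $S_i$ containing $q$. Next, in the box of a clasp between $S_i$ and $S_j$, the square $[-1,1]^2\times\{0\}$ lies in $X$. Lift it so that the corner $(-1,-1,0)$ is in $\wt Y$. The two routes along its boundary to the opposite corner give
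\[
m_q+t_im_{q'}\,=\,m_{q'}+t_jm_q,
\]
where $q\in S_i$ and $q'\in S_j$ are points near the clasp. Thus $m_q/(t_i-1)=m_{q'}/(t_j-1)$. Since $S$ is connected, the claim follows.

So $H_1(X,Y;\Lambda_S)$ is generated by the single element $m_q/(t_i-1)$. Its boundary is $1\in\Lambda_S$, and hence $\partial$ is injective.
\end{proof}

\subsection{Relations among the push-offs}

\begin{lemma}\label{lem:relation}
For every cycle $\alpha$ of $\Gamma$, the cycle $\sum_\eps c_\eps\wt{\alpha^\eps}$ bounds in $\wt X\sm p^{-1}(B)$.
\end{lemma}

\begin{proof}
Write $\sim$ for equality modulo boundaries in $\wt X\sm p^{-1}(B)$. The homotopies below consist of points of the form $q^s$, so they miss $B$.

We first pinch the push-offs. Choose a continuous function $\rho\colon\Gamma\to[0,1]$ vanishing exactly at the vertices, and consider the homotopy
\[
q\,\mapsto\, q^{(1-r+r\rho(q))\eps},\qquad q\in\Gamma,\quad 0\le r\le1.
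\]
It stays in $Y$, except that at time $r=1$ each vertex is sent to itself, which is a point of $X$. Lift this homotopy, starting in $\wt Y$. If $\alpha=\sum_en_ee$ as a sum of oriented edges, we obtain
\[
\wt{\alpha^\eps}\,\sim\,\sum_en_e\,e_\eps,
\]
where $e_\eps$ is the lift of the path $q\mapsto q^{\rho(q)\eps}$, $q\in e$, whose interior lies in $\wt Y$. It remains to show that $\sum_\eps c_\eps e_\eps\sim0$ for each edge $e$.

Let $e$ lie in the interior of $S_i$. Match each $\eps$ having $\eps_i=-1$ with the sequence $\eps'$ obtained by changing this entry to $+1$. As $s$ moves linearly from $\eps$ to $\eps'$, the paths $q\mapsto q^{\rho(q)s}$, $q\in e$, form a homotopy with fixed endpoints. By $(*)$ it takes place in $X$, and each interior point meets $S$ once, crossing $S_i$ positively. It therefore lifts to a homotopy with fixed endpoints from $e_\eps$ to $t_ie_{\eps'}$. Since $c_{\eps'}=-t_ic_\eps$, we get
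\[
c_\eps e_\eps+c_{\eps'}e_{\eps'}\,=\,c_\eps(e_\eps-t_ie_{\eps'})\,\sim\,0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\subsection{Comparison with linking numbers}

For $b\in\Lambda_S^n$, the class $\PD(\Phi(b))$ is represented by the cocycle
\[
f_b\,=\,\ol u^{\,-1}\sum_l\ol{b_l}\,f_{\wt\beta_l}.
\]

\begin{lemma}\label{lem:key}
Let $M$ be $\Lambda_S$ or $Q$, and suppose that $f_b=g\circ\partial$ for an $M$-valued $1$-cochain $g$. Then there is a $v\in M^n$ such that $Hv=\ol b$ and such that $g(\Phi(a))=-a^Tv$ in $M/\Lambda_S$ for all $a\in\Lambda_S^n$.
\end{lemma}

\begin{proof}
For a $1$-cycle $\zeta$ in $Y\sm B$, put
\[
h(\zeta)\,=\,g(\wt\zeta)-\ol u^{\,-1}\sum_l\ol{b_l}\,\lk(\zeta,\beta_l)\,\in\, M.
\]
Suppose that $\zeta=\partial E$ for a $2$-chain $E$ in $Y$. The lift $\wt E$ misses $t^m\wt\beta_l$ for $m\neq0$, so \eqref{eq:Thom} gives $f_{\wt\beta_l}(\wt E)=E\cdot\beta_l=\lk(\zeta,\beta_l)$. As $g(\wt\zeta)=f_b(\wt E)$, it follows that $h(\zeta)=0$. Every class in $H_1(Y)$ has a representative missing $B$, so $h$ induces a homomorphism $H_1(Y)\to M$. We set
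\[
v_l\,=\,-u^{-1}h([\beta_l]).
\]

By Lemma~\ref{lem:relation}, we have $\sum_\eps c_\eps\wt{\alpha_k^\eps}=\partial D_k$ for a chain $D_k$ missing $p^{-1}(B)$. Hence $g(\partial D_k)=f_b(D_k)=0$ by \eqref{eq:Thom}. Using \eqref{eq:dual} and \eqref{eq:sum}, we find
\[
\sum_lH_{kl}\,h([\beta_l])\,=\,\sum_\eps c_\eps\,h(\alpha_k^\eps)\,=\,g(\partial D_k)-\ol u^{\,-1}\,\ol{b_k}\sum_\eps c_\eps\,=\,-u\,\ol{b_k}.
\]
This says that $Hv=\ol b$. Finally, $h(\zeta)$ and $g(\wt\zeta)$ agree modulo $\Lambda_S$, so in $M/\Lambda_S$ we have
\[
g(\Phi(a))\,=\,u^{-1}\sum_la_l\,h([\beta_l])\,=\,-a^Tv.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The map $\Phi$ is onto by Lemma~\ref{lem:onto}. By \eqref{eq:dual} and Lemma~\ref{lem:relation},
\[
\sum_lH_{kl}[\wt\beta_l]\,=\,\sum_\eps c_\eps\big[\wt{\alpha_k^\eps}\big]\,=\,0
\]
for each $k$, so $\Phi$ vanishes on $H^T\Lambda_S^n$. Conversely, if $\Phi(b)=0$, then $f_b$ is a coboundary over $\Lambda_S$. Lemma~\ref{lem:key} with $M=\Lambda_S$ gives $v\in\Lambda_S^n$ with $Hv=\ol b$, and so $b=\ol H\ol v=H^T\ol v$. This proves~(1).

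If $\Phi(b)$ is torsion, then $f_b$ is a coboundary over $Q$. In view of \eqref{eq:Bl}, Lemma~\ref{lem:key} with $M=Q$ proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A totally connected C-complex is connected, so Theorem~\ref{thm:general} applies. By (1), $\Phi$ induces an isomorphism $\Lambda_S^n/H^T\Lambda_S^n\cong H_1(X_L;\Lambda_S)$. Since this module is torsion, (2) shows that $Hv=\ol b$ is solvable over $Q$ for every $b\in\Lambda_S^n$. Hence $H$ is invertible over $Q$, and (2) becomes $\Bl(L)(\Phi(a),\Phi(b))=-a^TH^{-1}\ol b$.
\end{proof}

\begin{remark}
For an arbitrary link, suppose that $ra=H^Ta_0$ and $r'b=H^Tb_0$, with $a_0,b_0\in\Lambda_S^n$ and non-zero $r,r'\in\Lambda_S$. Then $a^Tv=r^{-1}a_0^T\ol b=(r\ol{r'})^{-1}a_0^TH\ol{b_0}$. This is the expression used in \cite{Con}.
\end{remark}

\subsection{The formula for knots}

Let $L$ be a knot with Seifert matrix $A=A^-$, so that $A^+=A^T$. Then $u=1-t$ and $H=\ol u\,(A-tA^T)$, and $H^T$ is a unit multiple of $tA-A^T$. The generators $[\wt\beta_l]$ are $u$ times the images under $\Phi$ of the standard basis. With respect to them, the pairing has the matrix
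\[
-u\ol u\,H^{-1}\,=\,(t-1)(A-tA^T)^{-1}.
\]
This is formula~\eqref{eq:knot} over $\Lambda_S$, with the same sign and the same Alexander dual generators as in \cite[Theorem~1.4]{FP}.

\end{document}
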